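\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\val}{\mathit{val}}
\newcommand{\net}{\mathit{net}}
\newcommand{\Ach}{\mathit{Ach}_{\mathrm{PS}}^{\M}(\Q)}
\newcommand{\PSMA}{\textup{\texttt{PSMA}}}
\newcommand{\MILP}{\textup{\texttt{MILP}}}
\newcommand{\lead}[1]{\smallskip\noindent\textit{#1}}

\begin{document}
\title{A Short Proof for Simple Strategies\\ in Multi-Objective MDPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Simple Strategies in Multi-Objective MDPs}
\institute{}
\maketitle

\begin{abstract}
Delgrange, Katoen, Quatmann, and Randour proved that it is NP-complete to
decide whether a pure stationary strategy meets two or more expected reward
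thresholds in a Markov decision process, and that this problem has a compact
encoding as a mixed integer linear program (\MILP). Most of their argument
deals with end components and infinite rewards. We give a proof in which
neither needs a construction of its own. It rests on three linear flow
equations, which are solvable for every Markov chain and determine its
expected reward, finite or not. The result is a single \MILP{} for all
instances. It needs no graph analysis, and its only integer variables are
those that select actions.
\end{abstract}

\section{Introduction}

\textit{Multi-objective MDPs.}
A Markov decision process (MDP) describes a system whose controller chooses
actions with random outcomes~\cite{Put94}. Often one controller, or
\emph{strategy}, has to respect several bounds at once, say on failure
probability, time, and energy~\cite{FKNPQ11,Qua23}.

\lead{Simple strategies.}
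The easiest strategies to deploy are the \emph{pure stationary} ones, which
fix one action per state. Whether such a strategy meets given bounds on
expected accumulated rewards is the achievability problem \PSMA{} of
Delgrange, Katoen, Quatmann, and Randour~\cite{DKQR20}.

\lead{Problem statement.}
We look for a short proof of their main result, which has two parts.
\begin{itemize}
\item[(A)] \PSMA{} is NP-complete, already for two objectives
  \cite[Thm.~1, Cor.~1]{DKQR20}.
\item[(B)] An instance with states $S$, actions $\Act$, and $\ell$ objectives
  is equivalent to an explicit \MILP{} of polynomial size with
  $\mathcal{O}(|S|\cdot|\Act|\cdot\ell)$ variables. For total reward
  objectives, $\mathcal{O}(|S|\cdot|\Act|+\ell)$ variables suffice
  \cite[Sects.~3.3--3.6, Apps.~A--C]{DKQR20}.
\end{itemize}
Nearly all the work lies in (B). A strategy may stay forever in an \emph{end
component} of the MDP, and then the Bellman equations have spurious solutions
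or no real solution. The proof in~\cite{DKQR20} therefore has four stages.
(i)~It treats MDPs with one end component and finite rewards, with a second
encoding for total rewards based on a flow lemma from~\cite{FKNPQ11}.
(ii)~It computes maximal end components and gives each an auxiliary MDP, a
flow system, and binary variables that detect recurrent states.
(iii)~It admits infinite rewards by pruning the MDP and adding a reachability
encoding with a strict inequality.
(iv)~It obtains the constants of the program by eliminating end components and
calling an algorithm from~\cite{BKLPW17}.

\lead{Contributions.}
We replace stages (i)--(iii) by one lemma on substochastic matrices, proved by
a telescoping sum (Lemma~\ref{lem:flow}). Stage (iv) is replaced by Cramer's
rule (Lemma~\ref{lem:const}). The saving comes from a different program: we
prove (B) with the constraints of Fig.~\ref{fig:milp} instead of those listed
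in~\cite{DKQR20}. This one program meets both size bounds and covers arbitrary
MDPs, mixed maximizing and minimizing objectives, and infinite values and
thresholds. In particular, the smaller bound also holds for maximizing
objectives with infinite total reward, a case left open
in~\cite[App.~C]{DKQR20}. For (A), membership in NP follows from the same
lemma, and hardness follows by reading a graph as an MDP. Beyond basic linear
algebra and probability, we use only the NP-completeness of the Hamiltonian
path problem.

\lead{Related work.}
The ingredients are classical. Our three equations are the transpose of the
equations for the gain and bias of a strategy~\cite{Bla62,MV69},
see~\cite[Sect.~8.2]{Put94}. So Lemma~\ref{lem:flow} is known in substance,
although we prove it in full. With non-negative variables, the first two
equations are the constraints of Hordijk and Kallenberg~\cite{HK79} for
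average rewards. Altman and Spieksma~\cite{AS95} relate those variables to
deviation measures, and~\cite{BCFK15} uses such flows in an \MILP{} for
stationary strategies with mean-payoff objectives. Dolgov and
Durfee~\cite{DD05} tie flows to binary action variables for discounted
rewards. What we add is the observation that, with signed flows and the third
equation, this approach settles all cases of (B) at once. We know of no
earlier proof along these lines.

Ranking functions are another way to exclude spurious solutions. The
certificates of~\cite{CQSWWZ25} use them to avoid end component
decompositions. They treat upper and lower bounds separately, and for the
reward semantics considered here their lower bounds on maximal rewards carry
two ranking functions~\cite[App.~F.3]{CQSWWZ25}. A recent encoding of a
related problem with finite rewards combines ranks with maximal end components
and extra binary variables~\cite{Caus26}. We need none of these devices.

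Hardness is derived from subset sum in~\cite{DKQR20}, following~\cite{CMH06}.
The link with Hamiltonicity goes back to Filar and Krass~\cite{FK94} and
Feinberg~\cite{Fei00}, and Gerlach et al.~\cite{GWABJ25} use it for relational
reachability. Lemma~\ref{lem:hard} is a pared-down form of their idea.

\section{Preliminaries}

We write $[c]$ for the truth value, $0$ or $1$, of a condition $c$. Finite
numbers in the input are rationals given in binary. A square matrix is
\emph{substochastic} if it is non-negative and its row sums are at most~$1$.

\subsection{Markov Decision Processes and Strategies}

\begin{definition}[MDP]
An \emph{MDP} $\M=\langle S,\Act,\bP,s_I\rangle$ consists of finite sets $S$
of states and $\Act$ of actions, an initial state $s_I$, and probabilities
$\bP(s,\alpha,t)\ge 0$. Each state $s$ has a non-empty set $\Act(s)$ of
enabled actions, and $\sum_{t\in S}\bP(s,\alpha,t)=[\alpha\in\Act(s)]$.
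\end{definition}
Let $n=|S|$. A \emph{pure stationary strategy}, from now on just a
\emph{strategy}, is a map $\sigma$ with $\sigma(s)\in\Act(s)$ for all
$s\in S$. It generates a random path $s_0s_1\dots$ that starts in $s_0=s_I$
and moves from $s$ to $t$ with probability $\bP(s,\sigma(s),t)$.

\subsection{Objectives}\label{sec:obj}

An \emph{objective} $\mathbb{E}_{\sim}(\bR\lozenge G)$ consists of rewards
$\bR(s,\alpha,t)\ge0$, a goal set $G\subseteq S$, and a relation
${\sim}\in\{\ge,\le\}$. Its \emph{value} under $\sigma$ is the expectation of
\[
  \sum_{k\ge0}\,[s_0,\dots,s_k\notin G]\cdot\bR(s_k,\sigma(s_k),s_{k+1}),
\]
which lies in $[0,\infty]$. The objective is \emph{maximizing} if $\sim$ is
$\ge$ and \emph{minimizing} if it is $\le$. The case $G=\emptyset$ is a
\emph{total reward} objective. For $s_I\notin G$ and
$\bR(s,\alpha,t)=[t\in G]$, the value is the probability of visiting $G$, and
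we speak of a \emph{reachability} objective.

\begin{definition}[Achievability]
A \emph{query} is a tuple $\Q=\langle\psi_1,\dots,\psi_\ell\rangle$ of
objectives $\psi_j=\mathbb{E}_{\sim_j}(\bR_j\lozenge G_j)$, with values
$\val_j(\sigma)$. A strategy $\sigma$ \emph{achieves} the point
$p\in(\mathbb{Q}\cup\{\infty\})^\ell$ if $\val_j(\sigma)\sim_j p_j$ for all
$j$. The set of points achieved by some strategy is $\Ach$.
\end{definition}

Values can be written with matrices. Put
\[
  \rho_j(s,\alpha)=[s\notin G_j]\cdot
  \sum_{t\in S}\bP(s,\alpha,t)\,\bR_j(s,\alpha,t).
\]
For a strategy $\sigma$ and an index $j$, define a row vector $e$, a
substochastic matrix $T$, and a column vector $r$ by
\[
  e(s)=[s=s_I],\quad
  T(s,t)=[s\notin G_j]\cdot\bP(s,\sigma(s),t),\quad
  r(s)=\rho_j(s,\sigma(s)).
\]
Then $(eT^k)(s)$ is the probability that $s_0,\dots,s_{k-1}\notin G_j$ and
$s_k=s$. By monotone convergence,
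\begin{equation}
  \val_j(\sigma)=\sum_{k\ge0}eT^kr. \tag{V}\label{eq:val}
\end{equation}

\section{Deciding Achievability}

\begin{center}
\fbox{\parbox{0.95\textwidth}{%
\textsc{Pure Stationary Multi-objective Achievability} (\PSMA)\\[3pt]
\textbf{Input:} an MDP $\M$, a query $\Q$ with $\ell$ objectives, a point $p$\\
\textbf{Output:} whether $p\in\Ach$}}
\end{center}

\subsection{Complexity Results}

\begin{lemma}\label{lem:hard}
\PSMA{} is NP-hard for two total reward objectives, and also for two
reachability objectives.
\end{lemma}
\begin{proof}
It is NP-complete to decide whether a directed graph on $m$ vertices has a
Hamiltonian path from a given vertex $s_I$ to a given vertex
$t\ne s_I$~\cite{GJ79}. Delete the edges leaving $t$, add a loop at every
vertex, and read each edge as an action that succeeds with probability~$1$.
A strategy then follows a single path. Let $L\le\infty$ be its number of steps
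until it reaches $t$. If the path repeats a vertex before reaching $t$, it
cycles forever. Hence some strategy has $L=m-1$ iff the Hamiltonian path
exists. With reward $1$ on every step that starts outside $t$, the total
reward is $L$, and the two objectives are $L\ge m-1$ and $L\le m-1$.

For reachability, let every action outside $t$ instead fail with probability
$1/2$, leading to a new absorbing state $\bot$. Then $t$ and $\bot$ are
reached with probabilities $2^{-L}$ and $1-2^{-L}$. The lower bounds $2^{1-m}$
and $1-2^{1-m}$ on these probabilities again say that $L=m-1$. \qed
\end{proof}

\begin{theorem}\label{thm:np}
\PSMA{} is NP-complete, and remains so for two objectives.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:hard} gives hardness. For membership, guess $\sigma$. For each
objective, find a solution of the linear system~\eqref{eq:flow} below by
Gaussian elimination and read off the value by Lemma~\ref{lem:flow}. \qed
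\end{proof}
The first reduction uses only the numbers $0$, $1$, and $m-1$. Unlike the
reduction from subset sum, it therefore shows hardness in the strong sense.

\subsection{Flow Equations for a Fixed Strategy}

We first evaluate the series~\eqref{eq:val} by linear equations. If $I-T$ is
invertible, its sum is $yr$, where the vector $y$ of expected visits solves
$y(I-T)=e$. Two more vectors make this work for every $T$. The entries of all
three may have either sign.

\begin{lemma}\label{lem:flow}
Let $T$ be substochastic and $A=I-T$. Let $e\ge0$ be a row vector, $r\ge0$ a
column vector, $V_m=\sum_{k<m}eT^kr$, and $V=\lim_m V_m\in[0,\infty]$.
\begin{itemize}
\item[(a)] There are real row vectors $x,y,z$ with
\begin{equation}
  xA=0,\qquad yA=e-x,\qquad zA=y. \tag{F}\label{eq:flow}
\end{equation}
\item[(b)] Every solution of~\eqref{eq:flow} has $xr=\lim_m V_m/m\ge0$.
  If $xr>0$, then $V=\infty$. If $xr=0$, then $V=yr$.
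\end{itemize}
\end{lemma}
\begin{proof}
Let $W$ be the space of all row vectors of the form $uA$. For $w=uA\in W$, the
telescoping sum
\begin{equation}
  \sum_{k<m}wT^k=u-uT^m \tag{$*$}\label{eq:tel}
\end{equation}
is bounded in $m$, because every $T^m$ is substochastic.

(a) If $w\in W$ and $wA=0$, the sum~\eqref{eq:tel} equals $mw$, so $w=0$.
Thus $w\mapsto wA$ is an injective linear map from $W$ to $W$, and hence a
bijection. Since $eA\in W$, there is a $z$ with $zA^3=eA$. Put $y=zA$ and
$x=e-yA$. Then $xA=eA-zA^3=0$.

(b) We have $e=x+yA$ and $xT=x$. So~\eqref{eq:tel} with $u=y$ gives
\begin{equation}
  V_m=m\cdot xr+yr-yT^mr. \tag{$**$}\label{eq:partial}
\end{equation}
The last term is bounded. Hence $V_m/m\to xr$, and $xr>0$ implies $V=\infty$.
If $xr=0$, then $V$ is finite and $yT^mr\to yr-V$. But $y=zA$ lies in $W$, so
by~\eqref{eq:tel} the sequence $yT^mr$ has bounded partial sums. Its limit
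must be~$0$. \qed
\end{proof}

\begin{example}
Suppose that $S=\{s_I,t\}$, the goal set is empty, and $\sigma$ takes a loop
in both states, with reward $0$ at $s_I$ and reward $1$ at $t$. Then $A=0$ and
$V=0$. The usual equation $yA=e$ has no solution. The vector $x=e$ repairs
this by taking up the probability mass that stays forever. The first two
equations now leave $y$ free, so $yr$ could claim reward from the unreachable
loop at $t$. The third equation forces $y=0$.
\end{example}

\subsection{A Mixed Integer Linear Programming Approach}

An \MILP{} is a finite system of non-strict linear constraints with rational
coefficients in which some variables must be integers. To turn
Lemma~\ref{lem:flow} into one, we need a bound on the flows and a linear
expression that covers both cases of part~(b).

Let $D$ be a common denominator of all $\bP(s,\alpha,t)$ and all
$\rho_j(s,\alpha)$ that is larger than every $\rho_j(s,\alpha)$. For
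definiteness, take the product of their denominators times
$1+\lfloor\max\rho_j(s,\alpha)\rfloor$. Put
\[
  B=(3D)^{3n},\qquad U=nDB,\qquad K=2DBU.
\]
These integers have polynomially many bits and do not depend on a strategy.

\begin{lemma}\label{lem:const}
Let $e,T,r$ belong to a strategy $\sigma$ and an index $j$ as in
Sect.~\ref{sec:obj}. Then~\eqref{eq:flow} has a solution with all entries in
$[-B,B]$. For every such solution, $v=(y+Kx)\,r$ satisfies
\[
  v=\val_j(\sigma)<U \ \text{ if } \val_j(\sigma)<\infty,
  \qquad\quad
  v>U \ \text{ if } \val_j(\sigma)=\infty.
\]
\end{lemma}
\begin{proof}
Multiplied by $D$, \eqref{eq:flow} is a system of $3n$ equations in $3n$
unknowns with integer coefficients. Each row of $A$ has $1$-norm at most $2$.
So the column of coefficients of each unknown has $1$-norm at most $3D$, and
so does the right-hand side. The absolute value of a determinant is at most
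the product of the $1$-norms of its columns. Hence all minors of the augmented
matrix lie in $[-B,B]$.

The system is solvable by Lemma~\ref{lem:flow}(a). Choose a largest
nonsingular square submatrix of its coefficient matrix and set the unknowns
outside it to~$0$. Cramer's rule gives a solution whose entries are integers
in $[-B,B]$ divided by one integer $\Delta$ with $1\le\Delta\le B$. This
proves the first claim. For this solution, $xr$ is an integer multiple of
$1/(D\Delta)$. By Lemma~\ref{lem:flow}(b), $xr$ is non-negative and the same
for all solutions, so always $xr=0$ or $xr\ge1/(DB)$.

Now take any solution with entries in $[-B,B]$. It has $|yr|<nDB=U$. Apply
Lemma~\ref{lem:flow}(b) and~\eqref{eq:val}. If the value is finite, then
$xr=0$ and $v=yr=\val_j(\sigma)$. Otherwise $xr>0$, and
$v>-U+K/(DB)=U$. \qed
\end{proof}

\begin{figure}[t]
\begin{align}
\forall s:\quad
  & a_{s,\alpha}\in\{0,1\}\ \text{ for all }\alpha,\qquad
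    \textstyle\sum_{\alpha}a_{s,\alpha}=1 \label{l:act}\\[4pt]
\forall G,s,\alpha:\quad
  & x^G_{s,\alpha},\ y^G_{s,\alpha},\ z^G_{s,\alpha}
    \in[-B\,a_{s,\alpha},\ B\,a_{s,\alpha}] \label{l:box}\\[4pt]
\forall G,s:\quad
  & \net_s(x^G)=0 \label{l:x}\\
  & \net_s(y^G)=[s=s_I]-\textstyle\sum_{\alpha}x^G_{s,\alpha} \label{l:y}\\
  & \net_s(z^G)=\textstyle\sum_{\alpha}y^G_{s,\alpha} \label{l:z}\\[4pt]
\forall j:\quad
  & v_j=\textstyle\sum_{s,\alpha}\rho_j(s,\alpha)\cdot
    \bigl(y^{G_j}_{s,\alpha}+K\,x^{G_j}_{s,\alpha}\bigr) \label{l:val}\\
  & v_j\sim_j\min(p_j,U) \label{l:thr}
\end{align}
\caption{The \MILP{} for an arbitrary \PSMA{} instance. The indices range over
$s\in S$, $\alpha\in\Act(s)$, $G\in\{G_1,\dots,G_\ell\}$, and
$j\in\{1,\dots,\ell\}$.}
\label{fig:milp}
\end{figure}

Figure~\ref{fig:milp} shows the encoding. Line~\ref{l:act} selects a strategy.
Each distinct goal set $G$ has three real-valued flows $x^G,y^G,z^G$, which
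Line~\ref{l:box} confines to the selected actions.
Lines~\ref{l:x}--\ref{l:z} express~\eqref{eq:flow}. There, for
$f\in\{x,y,z\}$, we abbreviate
\[
  \net_s(f^G)=\sum_{\alpha\in\Act(s)}f^G_{s,\alpha}
  \;-\sum_{t\in S\setminus G}\ \sum_{\alpha\in\Act(t)}
  \bP(t,\alpha,s)\,f^G_{t,\alpha}.
\]
Lines~\ref{l:val} and~\ref{l:thr} compute the values and test them against
the constants $\min(p_j,U)$. A minimizing objective with $p_j=\infty$ holds
under every strategy, and we omit Line~\ref{l:thr} for it.

\begin{theorem}\label{thm:milp}
For every MDP $\M$, query $\Q$, and point $p$, the program in
Fig.~\ref{fig:milp} has a solution iff $p\in\Ach$. More precisely, the
assignment $a_{s,\alpha}=[\sigma(s)=\alpha]$ extends to a solution iff
$\sigma$ achieves $p$.
\end{theorem}
\begin{proof}
The solutions of Line~\ref{l:act} are exactly these assignments, so fix
$\sigma$. Line~\ref{l:box} says that each flow $f^G$ vanishes on unselected
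actions and that the row vector $f=(f^G_{s,\sigma(s)})_{s\in S}$ has entries
in $[-B,B]$. Then $\net_s(f^G)=(fA)(s)$ for the matrix $A=I-T$, which depends
only on $\sigma$ and $G$. So for each $G$, Lines~\ref{l:box}--\ref{l:z}
describe exactly the solutions of~\eqref{eq:flow} with entries in $[-B,B]$.
Different goal sets have disjoint flow variables. By Lemma~\ref{lem:const},
Lines~\ref{l:box}--\ref{l:val} can therefore be satisfied, and in every
solution each $j$ falls under one of two cases.
\begin{itemize}
\item $v_j=\val_j(\sigma)<U$. Capping the threshold at $U$ does not affect its
  comparison with a number below $U$. So Line~\ref{l:thr} holds iff
  $\val_j(\sigma)\sim_jp_j$.
\item $v_j>U$ and $\val_j(\sigma)=\infty$. Then Line~\ref{l:thr} and
  $\val_j(\sigma)\sim_jp_j$ are both true if $\psi_j$ is maximizing. They are
  both false if $\psi_j$ is minimizing and $p_j<\infty$.
\end{itemize}
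Hence all constraints of Line~\ref{l:thr} hold iff $\sigma$ achieves $p$. \qed
\end{proof}

\begin{proposition}\label{pro:size}
The program can be built in polynomial time and has
$\mathcal{O}(|S|\cdot|\Act|\cdot\ell)$ variables. If all objectives share
their goal set, as total reward objectives do, it has
$\mathcal{O}(|S|\cdot|\Act|+\ell)$ variables.
\end{proposition}
\begin{proof}
Let $N=\sum_s|\Act(s)|$, and let $g\le\ell$ be the number of distinct goal
sets. There are $N$ binary variables, $3gN+\ell$ real variables, and
$\mathcal{O}(gN+\ell)$ constraints. All coefficients are given by explicit
formulas and have polynomially many bits. \qed
\end{proof}

\begin{remark}[Finite rewards]
Suppose that all values are finite, from every initial state and under every
strategy. Then $T^mr\to0$. So $xr=xT^mr$ is $0$, and~\eqref{eq:partial} gives
$V=yr$ without the third equation. For such instances, the variables $z^G$,
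Line~\ref{l:z}, and the term with $K$ can be deleted, however many end
components the MDP has.
\end{remark}

\section{Conclusion}

Theorem~\ref{thm:np} proves (A), and Theorem~\ref{thm:milp} with
Proposition~\ref{pro:size} proves (B). The argument never has to determine
which states are reachable or recurrent under a strategy. Since $v_j$ is the
exact value of $\psi_j$ whenever that value is finite, the program can also
serve in the Pareto approximation and on the memory product
of~\cite[Sects.~4 and~5]{DKQR20}. The gain we claim concerns the proof. The
constants $B$, $U$, and $K$ are worst-case bounds that would trouble a
floating-point solver, and we have not compared running times.

\begin{thebibliography}{99}

\bibitem{Caus26}
Actions have consequences: policy causality in MDPs.
Preprint, arXiv:2612.16628 (2026)

\bibitem{AS95}
Altman, E., Spieksma, F.: The linear program approach in multi-chain Markov
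decision processes revisited. Z. Oper. Res. \textbf{42}, 169--188 (1995)

\bibitem{BKLPW17}
Baier, C., Klein, J., Leuschner, L., Parker, D., Wunderlich, S.: Ensuring the
reliability of your model checker: interval iteration for Markov decision
processes. In: CAV (2017)

\bibitem{Bla62}
Blackwell, D.: Discrete dynamic programming.
Ann. Math. Statist. \textbf{33}, 719--726 (1962)

\bibitem{BCFK15}
Br\'azdil, T., Chatterjee, K., Forejt, V., Ku\v{c}era, A.: MultiGain: a
controller synthesis tool for MDPs with multiple mean-payoff objectives.
In: TACAS (2015). arXiv:1501.03093

\bibitem{CMH06}
Chatterjee, K., Majumdar, R., Henzinger, T.A.: Markov decision processes with
multiple objectives. In: STACS (2006)

\bibitem{CQSWWZ25}
Chatterjee, K., Quatmann, T., Sch\"affeler, M., Weininger, M., Winkler, T.,
Zilken, D.: Fixed point certificates for reachability and expected rewards in
MDPs. In: TACAS (2025). arXiv:2501.11467

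\bibitem{DKQR20}
Delgrange, F., Katoen, J.-P., Quatmann, T., Randour, M.: Simple strategies in
multi-objective MDPs. In: TACAS (2020). Technical report: arXiv:1910.11024

\bibitem{DD05}
Dolgov, D.A., Durfee, E.H.: Stationary deterministic policies for constrained
MDPs with multiple rewards, costs, and discount factors.
In: IJCAI, pp. 1326--1332 (2005)

\bibitem{Fei00}
Feinberg, E.A.: Constrained discounted Markov decision processes and
Hamiltonian cycles. Math. Oper. Res. \textbf{25}(1), 130--140 (2000)

\bibitem{FK94}
Filar, J.A., Krass, D.: Hamiltonian cycles and Markov chains.
Math. Oper. Res. \textbf{19}, 223--237 (1994)

\bibitem{FKNPQ11}
Forejt, V., Kwiatkowska, M., Norman, G., Parker, D., Qu, H.: Quantitative
multi-objective verification for probabilistic systems. In: TACAS (2011)

\bibitem{GJ79}
Garey, M.R., Johnson, D.S.: Computers and Intractability. Freeman (1979)

\bibitem{GWABJ25}
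Gerlach, L., Winkler, T., \'Abrah\'am, E., Bonakdarpour, B., Junges, S.:
Efficient probabilistic model checking for relational reachability.
In: CAV (2025). arXiv:2505.16357

\bibitem{HK79}
Hordijk, A., Kallenberg, L.C.M.: Linear programming and Markov decision
chains. Management Sci. \textbf{25}(4), 352--362 (1979)

\bibitem{MV69}
Miller, B.L., Veinott, A.F.: Discrete dynamic programming with a small
interest rate. Ann. Math. Statist. \textbf{40}, 366--370 (1969)

\bibitem{Put94}
Puterman, M.L.: Markov Decision Processes. Wiley (1994)

\bibitem{Qua23}
Quatmann, T.: Verification of multi-objective Markov models.
Dissertation, RWTH Aachen University (2023)

\end{thebibliography}
\end{document}
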